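\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\cL}{\mathcal{L}}

\title{Spiders and grounded trees in digraphs of large out-degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that every digraph with minimum out-degree at least $h\ell$ contains $\ell$ directed paths of length $h$ which end at a common vertex and are otherwise disjoint. This is best possible, and settles the digraph case of the giant spider conjecture of Hons, Klimo\v{s}ov\'a, Kucheriya, Mik\v{s}an\'ik, Tkadlec and Tyomkyn. We deduce that if an oriented tree on $n$ vertices is forced by some bound on the minimum out-degree, then it is already forced by minimum out-degree $2n^2$.
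\end{abstract}

\section{Introduction}\label{sec:intro}

Much of extremal graph theory is concerned with the subgraphs that a degree condition forces. For undirected graphs and a constant lower bound on the minimum degree, the answer is simple. Minimum degree $n-1$ allows us to embed any tree on $n$ vertices greedily. No bound forces a fixed graph containing a cycle, because there are graphs of large minimum degree and large girth.

Here we consider the corresponding question for digraphs. Our \emph{digraphs} are finite and non-empty and have no loops or repeated edges, but they may contain both $uv$ and $vu$. A digraph with no such pair is an \emph{oriented graph}, and an \emph{oriented tree} is an orientation of a tree. We write $\delta^+(D)$ for the minimum out-degree of a digraph $D$. Which oriented trees must appear in $D$ when $\delta^+(D)$ is large, and how large does it need to be?

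The greedy argument still works for \emph{out-directed} trees, in which all edges point away from a root. It fails in general, since $D$ may have very few vertices of in-degree greater than one. Call a vertex of an oriented tree $T$ a \emph{hub} if its in-degree is at least $2$. Assign integer \emph{heights} to the vertices of $T$ so that the height increases by one along each edge; this determines them up to an additive constant. The tree is \emph{grounded} if all of its hubs have the same height.

Hons, Klimo\v{s}ov\'a, Kucheriya, Mik\v{s}an\'ik, Tkadlec and Tyomkyn \cite{hons} observed that only grounded trees can be forced. Indeed, take $d$ disjoint out-directed trees in which every non-leaf has $d$ children and every leaf is at distance $|T|$ from the root, and add all edges from the leaves to the roots. All out-degrees in this digraph equal $d$. Any copy of $T$ in it has its hubs among the roots, so their heights agree modulo $|T|+1$ and are therefore equal. Hons et al.\ conjectured that, conversely, every grounded tree is forced by a sufficiently large minimum out-degree. This statement, known as the KAMAK tree conjecture, was proved by Christoph and Steiner \cite{christoph-steiner}. As far as we are aware, no bound polynomial in the order of the tree was known.

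The basic grounded trees that are not out-directed are spiders. The \emph{spider} $S_{h,\ell}$ consists of $\ell$ directed paths of length $h$ which end at a common vertex, the \emph{centre}, and are otherwise disjoint. It has $h\ell+1$ vertices, so the complete digraph on $h\ell$ vertices shows that minimum out-degree $h\ell-1$ does not force it. The \emph{giant spider conjecture} of Hons et al.\ \cite{hons} asserts that minimum out-degree $h\ell$ does force it, and that $h\ell/2$ is enough in oriented graphs.

In the digraph case, the statement is easy if $h=1$ or $\ell=1$. Aboulker, Cohen, Havet, Lochet, Moura and Thomass\'e \cite{aboulker} showed that large minimum out-degree forces a subdivision of any in-directed tree, which gives a finite bound for every spider. Their sharp theorem on subdivisions of oriented paths covers the case $\ell=2$. For $h=2$, Hons et al.\ proved the conjecture up to a factor smaller than $2$, and Gutowski and Kucheriya \cite{gutowski} then obtained the exact value $2\ell$. To the best of our knowledge, the case $h,\ell\ge3$ has remained open. Our main result proves the conjecture for digraphs, for all $h$ and $\ell$.

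\begin{thm}\label{thm:spider}
Let $h$ and $\ell$ be positive integers. Every digraph $D$ with $\delta^+(D)\ge h\ell$ contains $S_{h,\ell}$.
\end{thm}

Spiders turn out to control all grounded trees. From Theorem~\ref{thm:spider} we derive a polynomial form of the theorem of Christoph and Steiner, by an argument that does not use their result.

\begin{thm}\label{thm:grounded}
Let $T$ be a grounded tree on $n$ vertices, and let $h\ge1$ be an integer such that every directed path in $T$ ending at a hub has length at most $h$. Then every digraph $D$ with $\delta^+(D)\ge 2hn$ contains $T$. In particular, minimum out-degree $2n^2$ forces every grounded tree on $n$ vertices.
\end{thm}

Minimum out-degree $n-1$ is necessary for every tree on $n$ vertices, so Theorem~\ref{thm:grounded} is tight up to a constant factor when $h$ is bounded. We do not obtain a linear bound for all grounded trees, and we do not prove the part of the giant spider conjecture that concerns oriented graphs. Both problems are discussed in Section~\ref{sec:conclusion}.

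Our approach is based on the work of Buci\'c, Heberle, Letzter and Sudakov \cite{bhls} on monochromatic trees in random tournaments. They pass from paths to trees by splitting a tree into directed pieces and embedding these along a sequence of candidate sets, where each vertex of a set has many out-neighbours in the preceding one. Theorem~\ref{thm:grounded} follows this scheme. In \cite{bhls} the candidate sets are large because the host is pseudorandom. Our host may be arbitrarily sparse, and we need a different way of finding them.

For Theorem~\ref{thm:spider} we split the host, rather than the tree, into paths. Here we combine two more devices used in \cite{bhls}: the last vertex of a path closes a long cycle if it has many out-neighbours on the path, and another path can enter this cycle anywhere and run around it. The split itself comes from a variant of depth-first search, a tool used to find long directed paths by Ben-Eliezer, Krivelevich and Sudakov \cite{bks}, among others. For more background on trees in digraphs, see Stein's survey \cite{stein}.

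\subsection{Organisation of the paper}

Section~\ref{sec:overview} sketches both proofs, and Section~\ref{sec:prerequisites} contains notation and two elementary facts. Theorem~\ref{thm:spider} is proved in Section~\ref{sec:spiders}, and Section~\ref{sec:grounded} extends it to grounded trees. Some open problems are collected in Section~\ref{sec:conclusion}. None of the proofs depends on an outside result.

Throughout, paths are directed and do not repeat vertices. Disjoint means vertex-disjoint, and copies of trees need not be induced.

\section{Overview}\label{sec:overview}

The obstacle in both theorems is that we can always follow an edge forwards, but have no control over going backwards. We first find a single vertex with many disjoint paths leading into it. We then use such vertices to supply all the backward steps that a grounded tree requires.

\subsubsection*{Spiders}

Suppose that we could find disjoint paths $P_1,\dots,P_m$, each on $h$ vertices, such that all out-neighbours of their last vertices lie on these paths. Each last vertex would send at least $h\ell-(h-1)$ edges to the other paths. In total there would be more than $(\ell-1)mh$ such edges, entering only $mh$ vertices. Some vertex would receive $\ell$ of them, and would be the centre of a spider.

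\paragraph{Step 1. splitting the host into paths.}
We run a depth-first search which, whenever it gets stuck, backtracks by $h$ vertices at once and sets them aside as a path. This gives the structure above, except that one extra path $R$, on $r<h$ vertices, may be left over.

\paragraph{Step 2. paying for the short path.}
The vertices of $R$ can absorb $(\ell-1)r$ edges without creating a spider, which is enough to spoil the count. However, the last vertex of $R$ has out-neighbours on at least $\ell$ of the paths $P_i$. We show that each such path improves the count by $r$. Either its last vertex sends few edges back into $P_i$, and hence more edges elsewhere, or $R$ can be continued for a long way inside $P_i$. The second outcome gives an additional incoming path at many vertices of $P_i$.

\subsubsection*{Grounded trees}

A grounded tree can be grown by two operations: adding an out-going edge, and attaching a path that leads into a hub. We look for sets $U_0,\dots,U_h$, where $U_i$ is to host the vertices lying $i$ levels below the hubs. The first operation needs every vertex of $U_i$ to have many out-neighbours in $U_{i-1}$. The second needs every vertex of $U_0$ to be the centre of a spider which runs through $U_h,\dots,U_1$.

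Any choice of $U_0$ determines the largest possible sets $U_1,\dots,U_h$. We start with $U_0=V(D)$ and discard, one at a time, vertices which lack a suitable spider. If every vertex gets discarded, then the order in which this happened tells us how to delete at most $hn$ out-going edges at each vertex so that no copy of $S_{h,n}$ survives. This contradicts Theorem~\ref{thm:spider}.

\section{Prerequisites}\label{sec:prerequisites}

We write $[m]=\{1,\dots,m\}$. For a path $P$ we let $|P|$ be its number of vertices, and we often identify $P$ with its vertex set. If $P$ and $Q$ are disjoint paths and there is an edge from the last vertex of $P$ to the first vertex of $Q$, then $PQ$ denotes their concatenation.

Once $h$ is fixed, a \emph{leg at $v$} is a path on exactly $h$ vertices which avoids $v$ and whose last vertex sends an edge to $v$. Thus $v$ is the centre of a copy of $S_{h,\ell}$ if and only if there are $\ell$ pairwise disjoint legs at $v$. The following is immediate from the definition.

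\begin{obs}\label{obs:leg}
Let $P$ be a path. If a vertex $v$ of $P$ is preceded by at least $h$ vertices of $P$, then the $h$ vertices immediately before it form a leg at $v$. The number of such vertices $v$ is at least $|P|-h$.
\end{obs}

The next lemma says that backward edges from the end of a path give a long route through the path from any starting point.

\begin{lem}\label{lem:enter}
Let $P$ be a path in a digraph $D$, and suppose that the last vertex of $P$ has exactly $s$ out-neighbours in $P$. Then every vertex of $P$ is the first vertex of a path in $D[V(P)]$ on at least $s+1$ vertices.
\end{lem}

\begin{proof}
We may assume that $s\ge1$. Write $P=x_1\dots x_k$, and let $q$ be the smallest index such that $x_kx_q$ is an edge. The $s$ out-neighbours lie among $x_q,\dots,x_{k-1}$, so $k-q+1\ge s+1$. Consider a vertex $x_p$. If $p\le q$, then the path $x_p\dots x_k$ has at least $k-q+1$ vertices. If $p>q$, then the path $x_p\dots x_kx_q\dots x_{p-1}$ has exactly $k-q+1$ vertices.
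\end{proof}

\section{Spiders}\label{sec:spiders}

This section proves Theorem~\ref{thm:spider}. We construct the system of paths in Subsection~\ref{ssec:systems} and count legs in Subsection~\ref{ssec:count}.

\subsection{Closed systems of paths}\label{ssec:systems}

\begin{defn}\label{def:closed}
A \emph{closed $h$-system} in a digraph $D$ is a sequence $P_1,\dots,P_m,R$ of pairwise disjoint paths, where $m\ge1$ and $R$ is allowed to be empty, with the following properties.
\begin{enumerate}[(i)]
\item $|P_i|=h$ for every $i\in[m]$, and $|R|<h$.
\item\label{itm:closed} For each non-empty path in the sequence, all out-neighbours of its last vertex lie in $P_1\cup\dots\cup P_m\cup R$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:system}
Every digraph $D$ with $\delta^+(D)\ge h$ has a closed $h$-system.
\end{lem}

\begin{proof}
We maintain an \emph{active} path $R$ and a list of \emph{finished} paths. A vertex is \emph{visited} if it lies on one of these paths. At the start, $R$ is an arbitrary single vertex and the list is empty. While $R$ is non-empty, we let $z$ be its last vertex and apply the first of the following rules that is available.
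\begin{enumerate}[(1)]
\item If $z$ has an unvisited out-neighbour, append one such vertex to $R$.
\item If $|R|\ge h$, remove the last $h$ vertices from $R$ and add the path they form to the list.
\item Stop.
\end{enumerate}
We also stop if $R$ becomes empty.

The paths remain pairwise disjoint, and a visited vertex stays visited. Rule (1) increases the number of visited vertices and rule (2) increases the number of finished paths, so the process terminates. When rule (1) first fails, $R$ contains $z$ and all of its out-neighbours, so $|R|>h$ and rule (2) applies. Hence at least one path is finished.

Let $P_1,\dots,P_m$ be the finished paths and let $R$ be the final active path. Then $|P_i|=h$ and $|R|<h$. At the moment when $P_i$ was finished, rule (1) was unavailable, so all out-neighbours of the last vertex of $P_i$ were visited. They are still visited at the end. If $R$ is non-empty, then we stopped by rule (3), so all out-neighbours of its last vertex are visited too. This gives (\ref{itm:closed}).
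\end{proof}

\subsection{Counting legs}\label{ssec:count}

\begin{proof}[Proof of Theorem~\ref{thm:spider}]
By Lemma~\ref{lem:system}, $D$ has a closed $h$-system $P_1,\dots,P_m,R$. Let $U$ be the set of its vertices and put $r=|R|$, so that
\[
|U|=mh+r.
\]
For $i\in[m]$, let $a_i$ be the last vertex of $P_i$, and let $s_i$ be the number of out-neighbours of $a_i$ in $P_i$. Note that $s_i\le h-1$.

If $r=0$, set $I=\emptyset$. Otherwise, let $z$ be the last vertex of $R$, and let $I$ be the set of indices $i$ such that $z$ has an out-neighbour in $P_i$.

\begin{claim}\label{claim:I}
$r|I|\ge r\ell$.
\end{claim}

\begin{proof}
There is nothing to prove if $r=0$. Otherwise, all out-neighbours of $z$ lie in $U$, and at most $r-1$ of them lie in $R$. So at least $h\ell-(r-1)>h(\ell-1)$ of them lie in $P_1\cup\dots\cup P_m$. Each $P_i$ has $h$ vertices, so $|I|\ge\ell$.
\end{proof}

For each $i\in I$, fix an out-neighbour of $z$ in $P_i$. By Lemma~\ref{lem:enter}, it is the first vertex of a path $Q_i$ in $D[V(P_i)]$ with $|Q_i|\ge s_i+1$. Then $RQ_i$ is a path on at least $r+s_i+1$ vertices.

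For every $v\in U$ we define a family $\cL(v)$ of legs at $v$, which are of two types.
\begin{itemize}
\item \emph{Type 1.} For each $i\in[m]$ such that $v\notin P_i$ and $a_iv$ is an edge, we include $P_i$.
\item \emph{Type 2.} If $i\in I$, and $v$ lies on $RQ_i$ and is preceded there by at least $h$ vertices, we include the leg formed by the $h$ vertices immediately before $v$.
\end{itemize}

\begin{claim}\label{claim:disjoint}
For every $v\in U$, the legs in $\cL(v)$ are pairwise disjoint.
\end{claim}

\begin{proof}
Legs of type 1 are distinct paths of the system, so they are disjoint. Suppose that $v$ has a leg of type 2, arising from the index $i$. Since $r<h$, we have $v\notin R$, and so $v\in P_i$. Thus $i$ is determined by $v$, and $v$ has only one leg of type 2. This leg is contained in $R\cup P_i$. Each leg of type 1 at $v$ is a path $P_j$ with $j\ne i$, and is therefore disjoint from it.
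\end{proof}

\begin{claim}\label{claim:count}
$\sum_{v\in U}|\cL(v)|\ge m\bigl(h(\ell-1)+1\bigr)+r|I|$.
\end{claim}

\begin{proof}
Let $c_i$ be the total number of legs, over all $v\in U$, that arise from the index $i$. All out-neighbours of $a_i$ lie in $U$, and exactly $s_i$ of them lie in $P_i$. So the index $i$ gives at least $h\ell-s_i$ legs of type 1. If $i\notin I$, this shows that
\[
c_i\ge h\ell-s_i\ge h(\ell-1)+1.
\]
If $i\in I$, then by Observation~\ref{obs:leg} the index $i$ also gives at least $|RQ_i|-h\ge r+s_i+1-h$ legs of type 2. Hence
\[
c_i\ge(h\ell-s_i)+(r+s_i+1-h)=h(\ell-1)+1+r.
\]
Summing over $i\in[m]$ proves the claim.
\end{proof}

Claims~\ref{claim:I} and~\ref{claim:count}, together with $m\ge1$, give
\[
\sum_{v\in U}|\cL(v)|\ge(\ell-1)mh+m+r\ell>(\ell-1)(mh+r)=(\ell-1)|U|.
\]
So some $v\in U$ satisfies $|\cL(v)|\ge\ell$. By Claim~\ref{claim:disjoint}, $v$ is the centre of a copy of $S_{h,\ell}$.
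\end{proof}

\section{Grounded trees}\label{sec:grounded}

We now deduce Theorem~\ref{thm:grounded}. We first split the tree into out-going edges and incoming paths, then construct the candidate sets, and finally embed the pieces one by one. For a grounded tree with at least one hub, we write $\hgt(u)$ for the height of a vertex $u$, normalised so that the hubs have height $0$.

\subsection{Splitting the tree}

\begin{lem}\label{lem:split}
Let $T$ be a grounded tree with at least one hub, in which every directed path ending at a hub has length at most $h$. Then there are subtrees $T_1\subseteq\dots\subseteq T_q=T$ such that $T_1$ is a single hub, and each $T_{j+1}$ is obtained from $T_j$ by one of the following operations.
\begin{enumerate}[(a)]
\item\label{itm:out} Adding an edge $uw$, where $u\in T_j$ and $w\notin T_j$.
\item\label{itm:in} Adding a path $w_p\dots w_1u$, where $1\le p\le h$, the vertex $u\in T_j$ is a hub of $T$, and $w_1,\dots,w_p\notin T_j$.
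\end{enumerate}
\end{lem}

\begin{proof}
We build the subtrees so that the following holds for every $j$.
\begin{quote}
$(*)$ If a vertex of $T_j$ is not a hub of $T$, then its in-neighbour in $T$, if it has one, also belongs to $T_j$.
\end{quote}
This is true when $T_1$ is any single hub. Suppose that $T_j\ne T$ satisfies $(*)$.

If some edge $uw$ is directed from $T_j$ to the rest of $T$, we add it. Either $w$ is a hub or $u$ is its only in-neighbour, so $(*)$ is preserved.

Otherwise, as $T$ is connected, there is an edge $w_1u$ with $w_1\notin T_j$ and $u\in T_j$. By $(*)$, the vertex $u$ is a hub. Let $w_p\dots w_1u$ be a maximal directed path in $T$ ending with this edge; then $p\le h$. Deleting the edge $w_1u$ separates $w_1,\dots,w_p$ from $T_j$, so these vertices lie outside $T_j$, and we add the path.

Each $w_i$ has height $-i\neq0$, so it is not a hub. For $i<p$ its only in-neighbour is $w_{i+1}$, and $w_p$ has no in-neighbour by maximality. Thus $(*)$ is again preserved.
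\end{proof}

\subsection{Candidate sets}

\begin{lem}\label{lem:candidates}
Let $h$ and $n$ be positive integers, and let $D$ be a digraph with $\delta^+(D)\ge2hn$. Then there are sets $U_0,\dots,U_h\subseteq V(D)$, not necessarily disjoint, such that $U_0\ne\emptyset$ and the following hold.
\begin{enumerate}[(i)]
\item\label{itm:forward} For every $i\in[h]$, each vertex of $U_i$ has at least $n$ out-neighbours in $U_{i-1}$.
\item\label{itm:backward} For every $v\in U_0$ there are $n$ pairwise disjoint legs at $v$, each of the form $x_h\dots x_1$ with $x_i\in U_i$ for all $i\in[h]$.
\end{enumerate}
\end{lem}

\begin{proof}
For $W\subseteq V(D)$, set $U_0(W)=W$. For $i\in[h]$, let $U_i(W)$ be the set of vertices of $D$ with at least $n$ out-neighbours in $U_{i-1}(W)$. These sets satisfy (\ref{itm:forward}) by definition. By induction on $i$, we have $U_i(V(D))=V(D)$, and $U_i(W')\subseteq U_i(W)$ whenever $W'\subseteq W$.

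Say that $v\in W$ is \emph{good for $W$} if it has $n$ legs as in (\ref{itm:backward}), with $U_i=U_i(W)$. It is enough to find a non-empty set $W$ all of whose vertices are good for $W$.

Suppose that there is no such set, and let $N=|V(D)|$. Starting from $V(D)$, repeatedly remove a vertex which is not good for the current set. This gives an ordering $v_1,\dots,v_N$ of $V(D)$ such that, for every $t\in[N]$,
\begin{equation}\label{eq:bad}
v_t\text{ is not good for }W_t:=\{v_t,\dots,v_N\}.
\end{equation}
For a vertex $x$ and $0\le i\le h$, let $\tau_i(x)$ be the largest $t\in[N]$ such that $x\in U_i(W_t)$. This is well defined, because $U_i(W_1)=V(D)$. The sets $U_i(W_t)$ shrink as $t$ grows, so
\begin{equation}\label{eq:tau}
x\in U_i(W_t)\quad\text{if and only if}\quad\tau_i(x)\ge t.
\end{equation}
Note also that $\tau_0(v_t)=t$.

For each vertex $x$ and each $i\in[h]$, let $B_i(x)$ consist of $n-1$ out-neighbours of $x$ with the largest values of $\tau_{i-1}$, with ties broken arbitrarily. Let $D'$ be obtained from $D$ by deleting, for every $x$, the edges from $x$ to $B_1(x)\cup\dots\cup B_h(x)$. Then
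\[
\delta^+(D')\ge2hn-h(n-1)\ge hn.
\]

\begin{claim}\label{claim:monotone}
If $xy$ is an edge of $D'$, then $\tau_i(x)\ge\tau_{i-1}(y)$ for every $i\in[h]$.
\end{claim}

\begin{proof}
Put $t=\tau_{i-1}(y)$. Since $y\notin B_i(x)$, the set $B_i(x)\cup\{y\}$ consists of $n$ out-neighbours of $x$ in $D$, and $\tau_{i-1}$ is at least $t$ on each of them. By \eqref{eq:tau}, they all lie in $U_{i-1}(W_t)$. Hence $x\in U_i(W_t)$, that is, $\tau_i(x)\ge t$.
\end{proof}

By Theorem~\ref{thm:spider}, $D'$ contains a copy of $S_{h,n}$. Let $v_t$ be its centre, and let $x_h\dots x_1$ be any one of its $n$ legs. Claim~\ref{claim:monotone} gives
\[
\tau_h(x_h)\ge\dots\ge\tau_1(x_1)\ge\tau_0(v_t)=t,
\]
so $x_i\in U_i(W_t)$ for all $i\in[h]$, by \eqref{eq:tau}. Therefore $v_t$ is good for $W_t$, which contradicts \eqref{eq:bad}.
\end{proof}

\subsection{Embedding the tree}

\begin{proof}[Proof of Theorem~\ref{thm:grounded}]
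If $T$ has no hub, then it is out-directed and can be embedded greedily from its root. So suppose that $T$ has a hub. Let $T_1,\dots,T_q$ be given by Lemma~\ref{lem:split}, and let $U_0,\dots,U_h$ be given by Lemma~\ref{lem:candidates}.

We construct embeddings $\varphi$ of $T_1,T_2,\dots,T_q$ in $D$, each extending the previous one, with the following property.
\begin{quote}
$(**)$ If an embedded vertex $u$ has height $-i\le0$, then $i\le h$ and $\varphi(u)\in U_i$.
\end{quote}
We begin by mapping the only vertex of $T_1$ to any vertex of $U_0$. Now suppose that $T_j$ has been embedded, where $j<q$. At most $n-1$ vertices of $D$ have been used so far.

Suppose first that $T_{j+1}$ is obtained by adding an edge $uw$, as in (\ref{itm:out}). If $\hgt(u)\ge0$, then $\hgt(w)>0$, and we map $w$ to any unused out-neighbour of $\varphi(u)$. If $\hgt(u)=-i<0$, then $\varphi(u)\in U_i$. By Lemma~\ref{lem:candidates}~(\ref{itm:forward}), $\varphi(u)$ has an unused out-neighbour in $U_{i-1}$, and we map $w$ to it. As $\hgt(w)=-(i-1)$, property $(**)$ is preserved.

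Suppose now that $T_{j+1}$ is obtained by adding a path $w_p\dots w_1u$, as in (\ref{itm:in}). Since $u$ is a hub, $\varphi(u)\in U_0$. Consider the $n$ disjoint legs at $\varphi(u)$ provided by Lemma~\ref{lem:candidates}~(\ref{itm:backward}). At least one of them, say $x_h\dots x_1$, contains no used vertex. We set $\varphi(w_i)=x_i$ for $i\in[p]$. As $\hgt(w_i)=-i$ and $x_i\in U_i$, property $(**)$ is preserved in this case too.

When $j$ reaches $q$, we have a copy of $T$. The last assertion of the theorem follows by taking $h=n$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

We have shown that the least minimum out-degree which forces the spider $S_{h,\ell}$ is exactly $h\ell$, and that every grounded tree on $n$ vertices is forced by minimum out-degree $2n^2$.

The other part of the giant spider conjecture \cite{hons} predicts that $h\ell/2$ suffices in oriented graphs. Already for $\ell=1$ this is Thomass\'e's conjecture that an oriented graph with minimum out-degree $d$ contains a directed path of length $2d$. Our count involves only the last vertex of each path in the system, so it gains very little from the absence of cycles of length two.

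It would be interesting to decide whether minimum out-degree $O(n)$ forces every grounded tree on $n$ vertices. We know of no grounded tree that requires more than a linear bound. Such a result cannot come from improving Lemma~\ref{lem:candidates}, since the conclusion of that lemma includes a copy of $S_{h,n}$ and so requires minimum out-degree at least $hn$.

A natural first case is that of spiders whose legs have different lengths $h_1,\dots,h_\ell$. Is such a spider forced by minimum out-degree $d=h_1+\dots+h_\ell$? More strongly, does every digraph with minimum out-degree $d$ have a vertex $v$ and a path, avoiding $v$, which contains $d$ in-neighbours of $v$? Cutting such a path just after in-neighbours number $h_1,h_1+h_2,\dots,d$ would produce the required legs. The second question has a positive answer for regular digraphs, since a longest path contains all in-neighbours of its first vertex.

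\end{document}
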